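\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Toph}{\mathsf{Top}_{\mathrm{h}}}
\newcommand{\Topm}{\mathsf{Top}_{\mathrm{met}}}
\newcommand{\Topf}{\mathsf{Top}_{\mathrm{fine}}}
\newcommand{\Met}{\mathsf{Met}}
\newcommand{\hMet}{\mathsf{hMet}}
\newcommand{\fSh}{\mathsf{fSh}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Cof}{\mathsf{Cof}}
\newcommand{\Fib}{\mathsf{Fib}}
\newcommand{\cA}{\mathcal{A}}
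\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\id}{\mathsf{id}}
\DeclareMathOperator{\ev}{\mathsf{ev}}
\DeclareMathOperator{\Ho}{\mathsf{Ho}}
\DeclareMathOperator{\Map}{\mathsf{Map}}

\title{\textsc{The fine shape category is a homotopy category}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a Quillen model structure on topological spaces whose homotopy category is Melikhov's fine shape category of metrizable spaces, and we show that it restricts to a model structure on metrizable spaces. This solves a problem of Zemlyanoy. Along the way we prove that every metrizable space has a metrizable fibrant extension representing the fine shape classes into it, which was known for compacta and, in part, for local compacta. We also show that the homotopy category of metrizable spaces is coreflective in that of all spaces.
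\end{abstract}

\tableofcontents

\section{Introduction}

Fine shape, introduced by Melikhov \cite{Mel}, is a homotopy theory of arbitrary metrizable spaces. It agrees with homotopy on ANRs and with strong shape on compacta, and both \v Cech cohomology and Steenrod--Sitnikov homology are invariants of it. Its morphisms are represented by maps between complements of spaces in absolute retracts, rather than by maps between the spaces themselves.

Zemlyanoy \cite[\S1]{Z1} posed the problem of showing that the fine shape category $\fSh$ is a homotopy category in the sense of Quillen \cite{Qui}, by constructing a model structure on the category $\Met$ of metrizable spaces. He pointed out that nothing of this kind had been constructed even for the strong shape of compacta. Our main result solves this problem.

\begin{mainthm}[Theorems \ref{thm:top} and \ref{thm:met}]\label{A}
The category $\Top$ of all topological spaces has a left proper model structure for which the inclusion $\Met\subset\Top$ induces an equivalence $\fSh\simeq\Ho(\Top)$. It restricts to a model structure on $\Met$ whose cofibrations are the closed Hurewicz cofibrations, whose weak equivalences are the fine shape equivalences, and whose homotopy category is $\fSh$.
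\end{mainthm}

We treat both categories because $\Met$ lacks coequalizers (Remark \ref{rem:coeq}). On $\Met$ one can ask only for the axioms that concern the three classes of maps. On $\Top$ all of Quillen's axioms hold.

The model structure comes from Str\o m's by a right Bousfield localization followed by a left one. Each is governed by an explicit homotopy idempotent construction. The first makes the metrizable homotopy types cofibrant.

\begin{mainthm}[Theorem \ref{thm:metapprox}]\label{B}
For every space $Z$ there is a map $Z'\to Z$ from a metrizable space which induces bijections $[X,Z']\cong[X,Z]$ for all metrizable $X$. The homotopy category of metrizable spaces is the homotopy category of a proper model structure on $\Top$.
\end{mainthm}

The second construction represents fine shape classes by ordinary maps. It answers the question raised at the end of \cite[\S1]{Z2}.

\begin{mainthm}[Theorem \ref{thm:R}]\label{C}
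Every metrizable space $Y$ admits a fine shape equivalence $Y\to\R Y$ to a metrizable space such that $[X,\R Y]\cong\fSh(X,Y)$ for all metrizable $X$, naturally in $X$.
\end{mainthm}

Two obstacles separate Theorem \ref{C} from Theorem \ref{A}. The left localization is not right proper (Proposition \ref{prop:notproper}), so the Bousfield--Friedlander theorem cannot produce it. Moreover, no set of generating trivial cofibrations is at hand for a small object argument. We prove instead a factorization theorem for fine shape equivalences (Theorem \ref{thm:shrink}). It implies that, among the factorizations of a given map which begin with a weak equivalence, there is one that is terminal up to homotopy. This one supplies the missing axiom.

The choice of cofibrations matters. No model structure on $\Met$ has the fine shape equivalences as weak equivalences and all closed embeddings as cofibrations (Proposition \ref{prop:noclosed}).

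\paragraph{Relation to other works.}
Edwards and Hastings \cite{EH} placed strong shape inside the homotopy category of a model category of inverse systems of spaces. Calder--Hastings \cite{CH} and Cathey \cite{Cat} described the strong shape category of compacta as a localization of their homotopy category. Zemlyanoy \cite{Z1} extended Cathey's description to $\fSh$.

Theorem \ref{C} for compact $Y$ goes back to Cathey's fibrant extension \cite[Theorem 2.5]{Cat}; see also \cite[\S3]{Z2}. The strongest previous result is that of \cite{Z2}, where $Y$ is a local compactum and $X$ is locally compact. Our $\R Y$ is, like these spaces, a space of paths approaching $Y$, and the deformation of paths by truncation is taken from there. The new ingredient is a function attached to each path, which records how the path approaches $Y$ and removes all compactness assumptions.

Localization at a homotopy idempotent functor is due to Bousfield and Friedlander \cite{BF,Bou}. Carmona \cite{Car} showed that without their properness conditions one still gets a semimodel structure, with factorizations for a restricted class of maps. He also colocalized Str\o m's structure along a CW approximation functor, recovering the homotopy theory of Cole's mixed structure \cite{Cole}. Section \ref{sec:approx} applies this colocalization technique to a different functor. Our use of solution sets is in the tradition of Freyd and of J.~Smith, and rests on a theorem of Nguyen, Raptis and Schrade \cite{NRS}.

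\paragraph{Outline.}
Section \ref{sec:basics} recalls fine shape and describes its morphisms by families of paths. Theorems \ref{B} and \ref{C} are proved in Sections \ref{sec:approx} and \ref{sec:R}. Section \ref{sec:shrink} contains the factorization theorem, and Section \ref{sec:LBL} the proof of Theorem \ref{A}. Section \ref{sec:apps} gives consequences and the two negative results mentioned above.

\paragraph{Conventions.}
We write $I=[0,1]$ and $J=(0,1]$. Maps are continuous, $[X,Y]$ is the set of homotopy classes, and $\hMet$ is the homotopy category of $\Met$. Compatible metrics, all denoted $d$, are chosen bounded by $1$, and $\inf\emptyset=1$. An AR is a metrizable absolute extensor for metrizable spaces. Nonempty convex subsets of metrizable locally convex spaces are ARs (Dugundji). Every metrizable space is a closed subset of such a convex set in a normed space (Kuratowski--Wojdys\l awski).

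A \emph{model structure} consists of three classes of maps satisfying the two-out-of-three, retract, lifting and factorization axioms. Factorizations need not be functorial. A \emph{model category} is also complete and cocomplete. We use \cite{Hir} for standard facts, and \emph{rlp} means right lifting property. Str\o m's model category $\Toph$ \cite{Str} has the homotopy equivalences, the closed Hurewicz cofibrations and the Hurewicz fibrations as its three classes. It is proper, since all of its objects are fibrant and cofibrant.

\section{Basics on fine shape}\label{sec:basics}

\paragraph{The fine shape category.}
A sequence in a space $N$ \emph{clusters in} $Y\subset N$ if some subsequence converges to a point of $Y$. A closed subset $X\subset M$ is \emph{homotopy negligible} if there is a map $k\colon M\times I\to M$ with $k(m,0)=m$ and $k(M\times J)\subset M\setminus X$. Every metrizable space embeds in this way in an AR.

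\begin{defn}[\cite{Mel}]\label{def:fsh}
Let $X$ and $Y$ be closed homotopy negligible subsets of ARs $M$ and $N$. A map $\psi\colon M\setminus X\to N\setminus Y$ is \emph{approaching} if it sends every sequence converging to a point of $X$ to a sequence that clusters in $Y$. The set $\fSh(X,Y)$ consists of the approaching maps, modulo homotopies $(M\setminus X)\times I\to N\setminus Y$ that are approaching with respect to $X\times I$. Composition is induced by composition of maps.
\end{defn}

We need the following facts from \cite{Mel}.
\begin{itemize}
\item[(F1)] A map $f\colon X\to Y$ extends to $F\colon M\to N$ with $F^{-1}(Y)=X$. The class $[f]$ of $F|_{M\setminus X}$ depends only on the homotopy class of $f$. Extensions of identity maps identify the sets $\fSh(X,Y)$ for different $M$ and $N$. One obtains a category $\fSh$ and a functor $\hMet\to\fSh$.
\item[(F2)] On compacta, $\fSh$ is the strong shape category.
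\item[(F3)] Call $f$ a \emph{fine shape equivalence} if $[f]$ is invertible. Such a map induces a bijection on $[-,P]$ for every ANR $P$. Taking two points for $P$, we see that it induces a bijection on clopen subsets.
\end{itemize}

\paragraph{Approaching families.}
It is convenient to remove the ambient space of the source from the definition. This is a variant of the comparisons made in \cite[\S2]{Mel}, and we include a proof.

\begin{defn}
Let $X\subset M$ and $Y\subset N$ be closed subsets of metrizable spaces. A map $\Phi\colon M\times J\to N$ \emph{approaches $Y$ along $X$} if $\Phi(m_n,t_n)$ clusters in $Y$ whenever $m_n\to x\in X$ and $t_n\to0$. A \emph{homotopy} of such maps is a map $M\times I\times J\to N$ that approaches $Y$ along $X\times I$. When $M=X$, we call $\Phi$ an \emph{approaching family} from $X$ to $Y$ in $N$. The \emph{constant family} of a map $f\colon X\to Y$ is $(x,t)\mapsto f(x)$.
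\end{defn}

\begin{prop}\label{prop:families}
Let $N$ be any AR containing $Y$ as a closed subset. Then $\fSh(X,Y)$ is in bijection with the set of homotopy classes of approaching families from $X$ to $Y$ in $N$, in such a way that:
\begin{itemize}
\item[(a)] $[f]$ is represented by the constant family of $f$;
\item[(b)] if $\varphi$ represents $r$, if $f\colon X'\to X$ and $g\colon Y\to Y'$ are maps, and if $\tilde g\colon N\to N'$ extends $g$ to ambient ARs, then $\tilde g\varphi(f\times\id)$ represents $[g]\,r\,[f]$.
\end{itemize}
\end{prop}

\begin{lem}\label{lem:slow}
Let $X\subset M$ and $Y\subset N$ be closed subsets of metrizable spaces. Let $\Phi\colon M\times J\to N$ restrict to an approaching family on $X\times J$. Then there is a map $\tau\colon M\to I$, vanishing on $X$, such that
\[
\Phi^\tau(m,t)=\Phi\big(m,\,t+(1-t)\tau(m)\big)
\]
approaches $Y$ along $X$.
\end{lem}

\begin{proof}
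Let $O$ be the set of $(m,s)\in M\times J$ for which some $x\in X$ satisfies $d(m,x)<s$ and $d(\Phi(m,s),\Phi(x,s))<s$. It is open and contains $X\times J$. By the tube lemma, $U_j=\{m:\{m\}\times[2^{-j},1]\subset O\}$ is an open neighbourhood of $X$. Choose maps $\lambda_j\colon M\to I$ equal to $0$ on $X$ and to $1$ outside $U_j$, and put $\tau=\sup_{j\geq1}2^{1-j}\lambda_j$. This function is continuous. If $s>\tau(m)$ and $2^{-j}<s\leq2^{1-j}$, then $\lambda_j(m)<1$, so $(m,s)\in O$.

Let $m_n\to x\in X$ and $t_n\to0$, and put $s_n=t_n+(1-t_n)\tau(m_n)$. Then $s_n\to0$, and $s_n>\tau(m_n)$ for large $n$. Hence there are $x_n\to x$ in $X$ with $d(\Phi(m_n,s_n),\Phi(x_n,s_n))\to0$. The sequence $\Phi(x_n,s_n)$ clusters in $Y$, and therefore so does $\Phi(m_n,s_n)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:families}]
Composition with an extension $\tilde g$ preserves approaching families. Any two extensions into an AR are homotopic relative to $Y$, so they have the same effect on homotopy classes. Thus the set of homotopy classes of families is independent of the AR $N$ and functorial in $Y$.

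We may therefore take $M$ and $N$ as in Definition \ref{def:fsh}, with homotopies $k$ and $l$ witnessing negligibility. Put $\delta=d(-,X)$ on $M$. Write $\cA(M,X)$ for the set of homotopy classes of maps $M\times J\to N$ that approach $Y$ along $X$. We show that both maps
\[
\fSh(X,Y)\xrightarrow{\ \psi\mapsto\psi k\ }\cA(M,X)\xrightarrow{\ \text{restriction}\ }\cA(X,X)
\]
are bijective. Below, $\theta\in I$ is the homotopy parameter.

\textit{The first map.} Send $\Phi$ to the approaching map $\Phi^\flat(m)=l(\Phi(m,\delta m),\delta m)$. The formula $l(\psi k(m,\theta\delta m),\theta\delta m)$ is an approaching homotopy from $\psi$ to $(\psi k)^\flat$. Writing $\delta'=\delta k(m,t)>0$, the formula
\[
l\big(\Phi(k(m,\theta t),\,\theta\delta'+(1-\theta)t),\ \theta\delta'\big)
\]
is a homotopy from $\Phi$ to $\Phi^\flat k$.

\textit{The second map.} A family on $X\times J$ extends to a map $\Phi\colon M\times J\to N$, and $\Phi^\tau$ has the same restriction. This gives surjectivity. Suppose now that $\Phi_0$ and $\Phi_1$ have homotopic restrictions. Extend $\Phi_0$, $\Phi_1$ and the homotopy to $M\times I\times J$, and apply Lemma \ref{lem:slow} to the pair $(M\times I,X\times I)$. We get a homotopy from $\Phi_0^{\tau_0}$ to $\Phi_1^{\tau_1}$, where the $\tau_i$ vanish on $X$. Finally, $\Phi_i^{\theta\tau_i}$ is a homotopy from $\Phi_i$ to $\Phi_i^{\tau_i}$.

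\textit{Naturality.} Compatibility with $g$ is clear. Let $F\colon M'\to M$ extend $f$ as in (F1), and let $k'$ witness the negligibility of $X'$. Then $\psi k(Fk'(x',\theta t),(1-\theta)t)$ is a homotopy from $\psi k(f(x'),t)$ to $\psi Fk'(x',t)$. This proves (b). The identity of $X$ is represented by $k(x,t)$, which is homotopic to the constant family through $k(x,\theta t)$. Now (a) follows from (b).
\end{proof}

\begin{cor}\label{cor:times}
If $f$ is a fine shape equivalence and $P$ is metrizable, then $f\times\id_P$ is a fine shape equivalence.
\end{cor}

\begin{proof}
A map into $N\times N'$ is a family approaching $Y\times Y'$ exactly when its components are families approaching $Y$ and $Y'$. So $Y\times Y'$, with its projections, is a product in $\fSh$. A product of isomorphisms is an isomorphism.
\end{proof}

\section{Metrizable approximation \`a la Bousfield--Friedlander}\label{sec:approx}

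Call a map $Z\to Z'$ an \emph{m-equivalence} if $[X,Z]\to[X,Z']$ is bijective for every metrizable $X$. Say that a space has \emph{metrizable type} if it is homotopy equivalent to a metrizable space. By the Yoneda lemma, an m-equivalence between spaces of metrizable type is a homotopy equivalence.

\begin{thm}\label{thm:metapprox}
Every space receives an m-equivalence from a metrizable space. The m-equivalences and the Hurewicz fibrations are the weak equivalences and the fibrations of a proper model category $\Topm$. Its cofibrant objects are the spaces of metrizable type, and a map between these is a cofibration if and only if it is a closed Hurewicz cofibration. In particular, $\Ho(\Topm)\simeq\hMet$.
\end{thm}

We will meet pseudometrizable spaces. If $X$ is one, let $\overline X$ be its metric quotient. The topology of $X$ is induced from $\overline X$. Hence $X\to\overline X$ is a homotopy equivalence, with any section as an inverse, and maps from $X$ to Hausdorff spaces factor through $\overline X$.

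\paragraph{A homotopy idempotent coreflector.}

\begin{defn}
For a space $Z$, let $\Q Z$ be the set of pairs $(z,u)$, where $z\in Z$ and $u\colon Z\to I$ is a function, not necessarily continuous, such that
\[
u(z)=0,\qquad\text{and}\qquad u(z_n)\to0\ \text{ implies }\ z_n\to z.
\]
Give $\Q Z$ the pseudometric $\|u-u'\|_\infty$, and put $\varepsilon(z,u)=z$.
\end{defn}

For a map $h\colon Z\to Z'$, put $\Q h(z,u)=(h(z),h_*u)$, where $h_*u(z')=\inf u(h^{-1}(z'))$. If $h_*u(z'_n)\to0$, then for large $n$ we can write $z_n'=h(z_n)$ with $u(z_n)\to0$. Thus $z'_n\to h(z)$, and $\Q h$ is well defined. It is $1$-Lipschitz, $\Q$ is a functor, and $\varepsilon$ is natural.

\begin{lem}\label{lem:Q}
The function $\varepsilon\colon\Q Z\to Z$ is continuous, and every map from a metrizable space to $Z$ lifts along it. For every subspace $U\subset Z$, the map $\varepsilon^{-1}(U)\to U$ is an m-equivalence.
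\end{lem}

\begin{proof}
If $(z_n,u_n)\to(z,u)$, then $u(z_n)\leq\|u-u_n\|_\infty\to0$, so $z_n\to z$. This proves continuity.

Given $f\colon X\to Z$ with $X$ metrizable, put $u_x(z)=d(x,f^{-1}(z))$. Then $u_x(f(x))=0$. If $u_x(z_n)\to0$, then eventually $z_n=f(x_n)$ with $x_n\to x$, so $z_n\to f(x)$. Hence $x\mapsto(f(x),u_x)$ is a lift of $f$, and it is $1$-Lipschitz.

For fixed $z$, the functions $u$ with $(z,u)\in\Q Z$ form a convex set. So any two lifts of $f$ are homotopic through lifts. Homotopies lift too, because $X\times I$ is metrizable. This gives the last assertion.
\end{proof}

It follows that a map $h$ is an m-equivalence if and only if $\Q h$ is a homotopy equivalence.

\paragraph{Gluing.}

\begin{lem}\label{lem:glue}
The pushout of an m-equivalence along a closed Hurewicz cofibration is an m-equivalence.
\end{lem}

\begin{proof}
Such pushouts are naturally homotopy equivalent to double mapping cylinders. So it suffices to show the following. If a map from a span $Z_0\leftarrow Z_1\to Z_2$ to a span $Z'_0\leftarrow Z'_1\to Z'_2$ consists of m-equivalences, then the induced map $g\colon D\to D'$ of double mapping cylinders is an m-equivalence.

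Let $U_0,U_2\subset D$ be the open sets where the height is $<2/3$ and $>1/3$ respectively, and let $U_1=U_0\cap U_2$. Then $U_i\simeq Z_i$. Put $V_i=\varepsilon^{-1}(U_i)\subset\Q D$, and define $V'_i\subset\Q D'$ in the same way. By Lemma \ref{lem:Q}, $\Q g$ restricts to m-equivalences $V_i\to V'_i$. These are homotopy equivalences, as the spaces are pseudometrizable.

The covers $\{V_0,V_2\}$ and $\{V'_0,V'_2\}$ are numerable. By tom Dieck's theorem \cite{tD}, a map that respects two numerable covers and is a homotopy equivalence on all finite intersections of their members is a homotopy equivalence. So $\Q g$ is one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:metapprox}]
For the first claim, compose $\varepsilon$ with a section $\overline{\Q Z}\to\Q Z$.

For the rest, we use the dual of the Bousfield--Friedlander theorem \cite[Theorem 9.3]{Bou}. Let $\varepsilon\colon\Q\Rightarrow\id$ be a natural transformation on a proper model category, and call $h$ a $\Q$-equivalence if $\Q h$ is a weak equivalence. Assume that:
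\begin{itemize}
\item[(i)] $\Q$ preserves weak equivalences;
\item[(ii)] $\varepsilon\Q$ and $\Q\varepsilon$ are weak equivalences;
\item[(iii)] $\Q$-equivalences are stable under pushout along cofibrations.
\end{itemize}
Then the $\Q$-equivalences and the original fibrations define a proper model structure. Its cofibrations are the original cofibrations whose naturality square for $\varepsilon$ is a homotopy pushout.

In $\Toph$, conditions (i) and (ii) follow from Lemma \ref{lem:Q}, and (iii) is Lemma \ref{lem:glue}. The map $\varepsilon_X$ is a homotopy equivalence exactly when $X$ has metrizable type. This gives the claims about cofibrations. Finally, all objects are fibrant, and $X\times I$ is a cylinder object for cofibrant $X$. Hence $\Ho(\Topm)\simeq\hMet$.
\end{proof}

\section{Fibrant extensions \`a la Cathey}\label{sec:R}

\begin{thm}\label{thm:R}
For every metrizable $Y$ there are a metrizable space $\R Y$, a map $\eta\colon Y\to\R Y$ and an isomorphism $e\in\fSh(\R Y,Y)$ inverse to $[\eta]$, such that
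\[
[X,\R Y]\longrightarrow\fSh(X,Y),\qquad f\longmapsto e\,[f],
\]
is bijective for every metrizable $X$.
\end{thm}

\paragraph{Gauged paths.}
Embed $Y$ as a closed subset of a nonempty convex subset $N$ of a normed space.

\begin{defn}
A \emph{gauge} is a $1$-Lipschitz function $u\colon N\to I$ such that every sequence $(z_n)$ with $u(z_n)\to0$ clusters in $Y$. Let $G\subset\ell^\infty(N)$ be the space of gauges, and give $C(J,N)$ the compact-open topology. Put
\[
\widetilde N=C(J,N)\times G,\qquad
\R Y=\{(\gamma,u)\in\widetilde N:\ u(\gamma(t))\leq t\ \text{ for all }t\in J\}.
\]
\end{defn}

The set $G$ is convex and contains the constant $1$. So $\widetilde N$ is an AR, and $\R Y$ is closed in it. If $(\gamma_n,u_n)\to(\gamma,u)$ in $\R Y$ and $t_n\to0$, then $u(\gamma_n(t_n))\leq\|u-u_n\|_\infty+t_n\to0$. Since $u$ is a continuous gauge, we conclude:
\begin{equation}\label{eq:cluster}
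\text{a subsequence of }\gamma_n(t_n)\text{ converges to some }y\in Y\text{ with }u(y)=0.
\end{equation}
In particular, $\ev(\gamma,u,t)=\gamma(t)$ is an approaching family from $\R Y$ to $Y$. Let $e$ be its class.

For $z\in N$, let $c_z$ be the constant path at $z$, and put $g_z=\min\{1,\,d(-,z)+d(z,Y)\}$. This is a gauge: it equals $d(-,z)$ if $z\in Y$, and it is bounded away from $0$ otherwise. The map $\tilde\eta\colon N\to\widetilde N$ given by $z\mapsto(c_z,g_z)$ restricts to a map $\eta\colon Y\to\R Y$.

\begin{lem}\label{lem:lift}
For every metrizable $X$, the function $[X,\R Y]\to\fSh(X,Y)$, $f\mapsto e[f]$, is bijective.
\end{lem}

\begin{proof}
By Proposition \ref{prop:families}, $e[f]$ is represented by $\ev(f\times\id)$. Given an approaching family $\varphi\colon X\times J\to N$, put
\[
u_x(z)=\min\Big\{1,\ \inf_{(x',t)\in X\times J}\big(d(x,x')+t+d(z,\varphi(x',t))\big)\Big\}.
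\]
This is $1$-Lipschitz in $z$ and in $x$, and $u_x(\varphi(x,t))\leq t$. If $u_x(z_n)\to0$, there are $x_n\to x$ and $t_n\to0$ with $d(z_n,\varphi(x_n,t_n))\to0$, so $z_n$ clusters in $Y$. Thus $u_x$ is a gauge, and $f(x)=(\varphi(x,-),u_x)$ defines a map $X\to\R Y$ with $\ev(f\times\id)=\varphi$. This proves surjectivity.

The same construction on $X\times I$ lifts homotopies of families. Two maps $X\to\R Y$ with the same family are joined by the linear homotopy in the gauge coordinate. This proves injectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:R}]
The family $\ev(\eta\times\id)$ is the constant family of $\id_Y$, so $e[\eta]=\id$. By Lemma \ref{lem:lift}, it remains to prove $[\eta]e=\id$. This class is represented by the family $(\gamma,u,t)\mapsto(c_{\gamma(t)},g_{\gamma(t)})$ from $\R Y$ to $\R Y$ in $\widetilde N$. We join it to the constant family by three consecutive homotopies:
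\begin{align*}
H_1(\gamma,u,\theta,t)&=\big(c_{\gamma(t)},\ (1-\theta)g_{\gamma(t)}+\theta u\big),\\
H_2(\gamma,u,\theta,t)&=\big(s\mapsto\gamma(\max\{t,\min\{s,\theta\}\}),\ u\big),\\
H_3(\gamma,u,\theta,t)&=\big(s\mapsto\gamma(\max\{(1-\theta)t,s\}),\ u\big).
\end{align*}
These are continuous maps $\R Y\times I\times J\to\widetilde N$. To see that they are approaching, let $(\gamma_n,u_n,\theta_n)\to(\gamma,u,\theta)$ and $t_n\to0$, and consider the values at these points.

For $H_1$, statement \eqref{eq:cluster} gives a subsequence converging to $(c_y,(1-\theta)g_y+\theta u)$. This point lies in $\R Y$, because $g_y(y)=u(y)=0$.

For $H_2$ with $\theta>0$, the values converge to $(s\mapsto\gamma(\min\{s,\theta\}),u)$, which lies in $\R Y$. If $\theta=0$, then on each compact subset of $J$ the $n$-th path is eventually constant, with value $\gamma_n(\max\{t_n,\theta_n\})$. By \eqref{eq:cluster}, a subsequence of the values of $H_2$ converges to a point $(c_y,u)\in\R Y$.

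For $H_3$, the values converge to $(\gamma,u)$.
\end{proof}

\begin{rem}\label{rem:loc}
Theorem \ref{thm:R} says that $\hMet\to\fSh$ has a right adjoint with invertible counit. By \cite[Proposition I.1.3]{GZ}, it is therefore the localization of $\hMet$ at the fine shape equivalences. This last fact was first proved, by other means, in \cite{Z1}.
\end{rem}

\section{Producing solution sets}\label{sec:shrink}

We now show that a fine shape equivalence out of a fixed space can be compressed to bounded size, compatibly with a map to another fixed space. The countable iteration in the proof is modelled on the factorization theorems of dimension theory, such as that of Marde\v si\'c \cite{Mar}.

\begin{thm}\label{thm:shrink}
For metrizable spaces $A$ and $B$ there is a cardinal $\kappa$ with the following property. Let $A\xrightarrow{i}X\xrightarrow{p}B$ be maps of metrizable spaces, where $i$ is a fine shape equivalence. Then $p$ factors as $X\xrightarrow{q}X'\xrightarrow{p'}B$, where $X'$ is metrizable of cardinality at most $\kappa$ and $qi$ is a fine shape equivalence.
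\end{thm}

\begin{proof}
\textit{The data witnessing that $i$ is invertible.} Let $N_A\supset A$ be the AR used to construct $\R A$. Choose an AR $N$ containing $X$ as a closed subset, and an extension $\tilde\imath\colon N_A\to N$ of $i$. By Theorem \ref{thm:R}, we have $[i]^{-1}=e[\rho]$ for some map $\rho\colon X\to\R A$. By Proposition \ref{prop:families}, there is an approaching family $H\colon X\times I\times J\to N$, from $X\times I$ to $X$, with
\[
H(x,0,t)=x,\qquad H(x,1,t)=\tilde\imath\ev(\rho(x),t).
\]
We will construct a map $q$ on $N$ along which $p$, $\rho$ and $H$ all descend.

\textit{Construction of $q$.} Fix an AR $L$ containing $B\times\R A$, and define metrizable spaces
\[
T_0=L\times I,\qquad T_{n+1}=T_n\times\ell^\infty(I\times J\times T_n),\qquad T=\varprojlim T_n.
\]
Here $\ell^\infty$ is the space of all bounded real functions on the underlying set. These spaces depend only on $A$ and $B$, and we put $\kappa=|T|$. Choose a product metric on $T$ for which points with the same image in $T_n$ are at distance at most $2^{-n}$.

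Let $q_0\colon N\to T_0$ have as components an extension of $(p,\rho)$ and the function $d(-,X)$. Given $q_n\colon N\to T_n$, define $v_n\colon N\to\ell^\infty(I\times J\times T_n)$ by
\[
v_n(z)(\theta,t,\zeta)=\inf\{d(z,x):\ x\in X,\ q_nH(x,\theta,t)=\zeta\}.
\]
This map is $1$-Lipschitz, and we put $q_{n+1}=(q_n,v_n)$. Let $q\colon N\to T$ be the limit map, and put $N'=q(N)$ and $X'=q(X)$. Then $X'$ is closed in $N'$, being the zero set of the $I$-coordinate. Projection to $L$ gives maps $p'\colon X'\to B$ and $\rho'\colon X'\to\R A$ with $p'q=p$ and $\rho'q=\rho$ on $X$.

\textit{Claim.} Suppose that $x_j,x\in X$ satisfy $q(x_j)\to q(x)$, and let $(\theta_j,t_j)$ be any sequence in $I\times J$. Then there are points $y_j\to x$ in $X$ with
\[
d\big(qH(x_j,\theta_j,t_j),\ qH(y_j,\theta_j,t_j)\big)\longrightarrow0.
\]
Indeed, for each $n$ we have $\|v_n(x_j)-v_n(x)\|_\infty\to0$. Choose $n_j\to\infty$ so slowly that $a_j=\|v_{n_j}(x_j)-v_{n_j}(x)\|_\infty\to0$. The function $v_{n_j}(x_j)$ vanishes at $(\theta_j,t_j,q_{n_j}H(x_j,\theta_j,t_j))$, so $v_{n_j}(x)$ is at most $a_j$ there. As soon as $a_j<1$, this provides $y_j\in X$ with $d(x,y_j)<a_j+1/j$ and
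\[
q_{n_j}H(y_j,\theta_j,t_j)=q_{n_j}H(x_j,\theta_j,t_j).
\]
The distance in the claim is then at most $2^{-n_j}$.

\textit{Descent of $H$.} In the situation of the claim, suppose that $(\theta_j,t_j)\to(\theta,t)\in I\times J$. Then $qH(y_j,\theta_j,t_j)\to qH(x,\theta,t)$, and hence $qH(x_j,\theta_j,t_j)\to qH(x,\theta,t)$. For constant sequences, this shows that
\[
H'\colon X'\times I\times J\to N',\qquad H'(q(x),\theta,t)=qH(x,\theta,t),
\]
is well defined. For arbitrary sequences, it shows that $H'$ is continuous.

Suppose instead that $\theta_j\to\theta$ and $t_j\to0$. Then $H(y_j,\theta_j,t_j)$ clusters in $X$, so by the claim $qH(x_j,\theta_j,t_j)$ clusters in $X'$. Thus $H'$ is an approaching family from $X'\times I$ to $X'$.

\textit{Conclusion.} Put $r=e[\rho']\in\fSh(X',A)$. Then $r[qi]=e[\rho][i]=\id_A$. Choose an AR $N''$ containing $X'$ as a closed subset, and a map $w\colon N'\to N''$ extending $\id_{X'}$. Then $wH'$ is a homotopy from the constant family of $\id_{X'}$ to the family $wq\tilde\imath\ev(\rho'\times\id)$. Since $wq\tilde\imath$ extends $qi$, the latter family represents $[qi]r$. Hence $[qi]r=\id_{X'}$.
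\end{proof}

\section{Left Bousfield localization without right properness}\label{sec:LBL}

Call a map $f$ in $\Top$ a \emph{fine equivalence} if the induced map $\overline{\Q f}$ of metrizable spaces is a fine shape equivalence. The class $\W$ of these maps contains the m-equivalences, is closed under retracts and satisfies two-out-of-three. By Lemma \ref{lem:Q}, a map between metrizable spaces lies in $\W$ exactly when it is a fine shape equivalence.

Let $\Cof$ be the class of cofibrations of $\Topm$. Let $\Fib$ be the class of maps with the rlp against $\Cof\cap\W$.

\begin{thm}\label{thm:top}
The classes $(\Cof,\W,\Fib)$ make $\Top$ into a left proper model category $\Topf$. The functor $\Met\to\Ho(\Topf)$ induces an equivalence $\fSh\simeq\Ho(\Topf)$.
\end{thm}

Until the proof of this theorem, model categorical terms refer to $\Topm$.

\paragraph{Fine equivalences and homotopy colimits.}
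Let $\Map(X,Z)$ be the Kan complex whose $n$-simplices are the maps $X\times\Delta^n\to Z$. If $X$ is cofibrant, then $X\times\Delta^\bullet$ is a cosimplicial resolution. In that case $\Map(X,Z)$ computes the derived mapping space $\mathbb R\!\Map(X,Z)$.

\begin{lem}\label{lem:local}
A map $f$ lies in $\W$ if and only if $\mathbb R\!\Map(f,\R Y)$ is a weak equivalence for every metrizable $Y$.
\end{lem}

\begin{proof}
Both conditions are invariant under m-equivalences, so we may assume that $f$ is a map of metrizable spaces. The ``if'' direction follows from Theorem \ref{thm:R} by taking $\pi_0$ and applying the Yoneda lemma in $\fSh$.

For the converse, let $K$ be an ordered simplicial complex, regarded as a simplicial set, and let $|K|$ be its polyhedron with the $\ell^1$ metric. Let $K\otimes X$ be the colimit of the spaces $X\times\sigma$ over the simplices $\sigma$ of $K$. Then $[K,\Map(X,Z)]=[K\otimes X,Z]$.

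The continuous bijection $K\otimes X\to X\times|K|$ is a homotopy equivalence, by Dowker's classical argument. Namely, for $a\in|K|$ let $\lambda(a)$ be the point with barycentric coordinates proportional to $\max\{0,\,2a_v-\max_w a_w\}$. Every point has a neighbourhood that $\lambda$ maps into a single simplex, so $\id\times\lambda\colon X\times|K|\to K\otimes X$ is continuous. The linear homotopy from the identity to $\lambda$ preserves simplices, and it is continuous for both topologies.

We obtain bijections, natural in the metrizable space $X$,
\[
[K,\Map(X,\R Y)]\cong[X\times|K|,\R Y]\cong\fSh(X\times|K|,Y).
\]
If $f\in\W$, Corollary \ref{cor:times} now shows that $\Map(f,\R Y)$ induces a bijection on $[K,-]$ for every $K$. Every simplicial set is weakly equivalent to some $K$, so $\Map(f,\R Y)$ is a weak equivalence.
\end{proof}

\begin{lem}\label{lem:closure}
\begin{itemize}
\item[(a)] In a pushout square in which one of the two given maps is a cofibration, the cobase change of a fine equivalence is a fine equivalence.
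\item[(b)] Let $A$ be metrizable and let $A\to X_\alpha$ be a set of maps in $\Cof\cap\W$. Then the map from $A$ to the coproduct $X$ of the $X_\alpha$ under $A$ lies in $\W$.
\end{itemize}
\end{lem}

\begin{proof}
We use Lemma \ref{lem:local}. In (a), the square is a homotopy pushout by left properness, and $\mathbb R\!\Map(-,\R Y)$ turns it into a homotopy pullback. In (b), all the spaces are cofibrant. The map $\Map(X,\R Y)\to\Map(A,\R Y)$ is the fibre product of the trivial Kan fibrations $\Map(X_\alpha,\R Y)\to\Map(A,\R Y)$, so it is a trivial Kan fibration.
\end{proof}

\paragraph{Terminal factorizations.}
For a map $f\colon A\to B$, let $\cF(f)$ be the category of factorizations $A\to X\to B$ of $f$, with the model structure created in $\Topm$. An object is cofibrant when $A\to X$ is a cofibration, and fibrant when $X\to B$ is a Hurewicz fibration. Let $\cE(f)\subset\Ho\cF(f)$ be the full subcategory of objects for which $A\to X$ lies in $\W$.

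\begin{prop}\label{prop:terminal}
For every map $f\colon A\to B$ in $\Top$, the category $\cE(f)$ has a terminal object.
\end{prop}

\begin{proof}
\textit{The case of metrizable $A$ and $B$.} The $\infty$-category underlying a model category is locally small and cocomplete. Its coproducts and pushouts are computed by coproducts of cofibrant objects and by pushouts of cofibrant objects along cofibrations \cite[Chapter 7]{Cis}.

Let $\mathcal C$ be the full subcategory of the $\infty$-category underlying $\cF(f)$ spanned by the objects of $\cE(f)$. It is closed under coproducts by Lemma \ref{lem:closure}(b). Every morphism between its objects is a fine equivalence, by two-out-of-three, so it is closed under pushouts by Lemma \ref{lem:closure}(a). Hence $\mathcal C$ is locally small and cocomplete, and its homotopy category is $\cE(f)$.

By the dual of \cite[Proposition 2.3.2]{NRS}, a locally small cocomplete $\infty$-category has a terminal object provided that there is a set of objects such that every object maps to one of them. We exhibit such a set.

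Let $A\to X\to B$ be an object of $\cF(f)$. Lift $A\to X$ to $\Q X$ by Lemma \ref{lem:Q}. Since $B$ is Hausdorff, we get weak equivalences
\begin{equation}\label{eq:metrizable}
X\longleftarrow\Q X\longrightarrow\overline{\Q X}
\end{equation}
in $\cF(f)$. So every object is equivalent to a metrizable one. By Theorem \ref{thm:shrink}, every object of $\mathcal C$ therefore maps to an object of $\mathcal C$ whose middle space has cardinality at most $\kappa$. Up to isomorphism, there is only a set of these.

\textit{The general case.} Choose an m-equivalence $a\colon A'\to A$ with $A'$ metrizable. Lift $fa$ to a map $g\colon A'\to\Q B$, and let $\bar g\colon A'\to\overline{\Q B}$ be its composite with the quotient map. There are left Quillen functors
\[
\cF(f)\longleftarrow\cF(fa)\longleftarrow\cF(g)\longrightarrow\cF(\bar g).
\]
The first is cobase change along $a$. The other two are composition with $\varepsilon$ and with the quotient map.

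In a proper model category, a weak equivalence induces Quillen equivalences on undercategories and on overcategories \cite[\S2]{Rez}. Properness passes to these categories, so all three functors are Quillen equivalences. On cofibrant objects they change the middle space only by an m-equivalence. Hence they induce an equivalence $\cE(f)\simeq\cE(\bar g)$, and the first case applies to $\bar g$.
\end{proof}

\begin{prop}\label{prop:fib}
Let $A\to E\to B$ be a fibrant and cofibrant object of $\cF(f)$ which is terminal in $\cE(f)$. Then $A\to E$ lies in $\Cof\cap\W$, and $E\to B$ lies in $\Fib$.
\end{prop}

\begin{proof}
The first assertion holds by definition. For the second, consider a lifting problem of a map $C\to D$ in $\Cof\cap\W$ against $E\to B$. The pushout $E'=E\cup_CD$ is an object of $\cF(f)$. The map $j\colon E\to E'$ lies in $\Cof\cap\W$ by Lemma \ref{lem:closure}(a). So $E'$ is cofibrant and belongs to $\cE(f)$.

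As $E$ is fibrant and terminal in $\cE(f)$, there is a morphism $r\colon E'\to E$ in $\cF(f)$, and $rj$ is homotopic to $\id_E$ in $\cF(f)$. The homotopy extension property of the cofibration $j$ in $\cF(f)$ gives a morphism $r'\colon E'\to E$ with $r'j=\id_E$. Its composite with $D\to E'$ solves the lifting problem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
\textit{Retracts and two-out-of-three.} These are clear from the definitions.

\textit{Factorization axioms.} Every map is a cofibration followed by a trivial fibration of $\Topm$, and the latter lies in $\Fib\cap\W$. Propositions \ref{prop:terminal} and \ref{prop:fib} give the other factorization.

\textit{Lifting axioms.} One of them is the definition of $\Fib$. For the other, let $p\in\Fib\cap\W$. Write $p=qi$, with $i\in\Cof$ and $q$ a trivial fibration of $\Topm$. Then $i\in\W$, so $p$ has the rlp against $i$ and is a retract of $q$. Hence $p$ has the rlp against $\Cof$.

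\textit{Left properness.} This follows from Lemma \ref{lem:closure}(a).

\textit{The homotopy category.} The category $\Ho(\Topf)$ is the localization of $\Ho(\Topm)\simeq\hMet$ at the fine shape equivalences. By Remark \ref{rem:loc}, this localization is $\fSh$.
\end{proof}

\begin{prop}\label{prop:fibrant}
A metrizable space $Z$ is fibrant in $\Topf$ if and only if $[-,Z]$ sends fine shape equivalences to bijections. In that case $[X,Z]\cong\fSh(X,Z)$ for all metrizable $X$. In particular, all ANRs and all the spaces $\R Y$ are fibrant.
\end{prop}

\begin{proof}
For metrizable $X$, the space $X\times I$ is a cylinder object in $\Topf$. So if $Z$ is fibrant, then $[X,Z]\cong\Ho(\Topf)(X,Z)\cong\fSh(X,Z)$, and the condition holds.

Conversely, assume the condition. Given $C\to D$ in $\Cof\cap\W$ and a map $C\to Z$, the pushout $Z\to P$ is a closed Hurewicz cofibration and a fine equivalence, and $P$ has metrizable type. So $\id_Z$ extends over $P$ up to homotopy, and hence strictly. Thus $C\to Z$ extends over $D$. The last sentence follows from (F3) and Theorem \ref{thm:R}.
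\end{proof}

\paragraph{Restriction to metrizable spaces.}

\begin{thm}\label{thm:met}
The category $\Met$ has a model structure whose cofibrations are the closed Hurewicz cofibrations and whose weak equivalences are the fine shape equivalences. Its three classes are the restrictions of those of $\Topf$, and its homotopy category is $\fSh$.
\end{thm}

\begin{proof}
Restrict the three classes to $\Met$. The cofibrations are as stated, by Theorem \ref{thm:metapprox}. Only the factorization axiom is not inherited automatically.

Let $A\xrightarrow{i}X\xrightarrow{p}B$ be a factorization of $f$ in $\Met$. We show that it is weakly equivalent in $\cF(f)$ to a fibrant and cofibrant object with metrizable middle space. Embed $A$ in a normed space $V$, and form the metric mapping cylinder
\[
X_1=\{(i(a),ta,t):a\in A,\ t\in I\}\ \cup\ \big(X\times\{(0,0)\}\big)\ \subset\ X\times V\times I.
\]
The map $a\mapsto(i(a),a,1)$ is a closed Hurewicz cofibration, since its image has the collar $\{t>0\}\cong A\times J$. The projection $X_1\to X$ is a homotopy equivalence, by scaling the last two coordinates.

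Next, form the metrizable space $X_2=X_1\times_BB^I$. The endpoint map $X_2\to B$ is a Hurewicz fibration. The subspace $X_1\subset X_2$ is a strong deformation retract and a zero set, so its inclusion is a closed Hurewicz cofibration. Thus $A\to X_2\to B$ is the required object.

Taking $X=B$ factors $f$ in $\Met$ as a cofibration followed by a trivial fibration. For the other factorization, take for $X$ a metrizable terminal object of $\cE(f)$, which exists by Proposition \ref{prop:terminal} and \eqref{eq:metrizable}, and apply Proposition \ref{prop:fib} to $X_2$.

Finally, $\hMet$ is the localization of $\Met$ at the homotopy equivalences. So $\Met[\W^{-1}]=\fSh$, by Remark \ref{rem:loc}.
\end{proof}

\begin{rem}\label{rem:coeq}
The category $\Met$ has finite limits and all coproducts, but the inclusion $\mathbb Z\to\mathbb R$ and the zero map have no coequalizer in it. Indeed, if $c$ were one, we could choose $x_k\in(k,k+1)$ with $c(x_k)\to c(0)$. A real function that vanishes on $\mathbb Z$ and equals $1$ at every $x_k$ would then not factor continuously through $c$.
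\end{rem}

\section{Applications and limitations}\label{sec:apps}

\paragraph{Strong shape of compacta.}
Combining Theorem \ref{thm:top} with (F2), we realize the classical theory in a model category of spaces, with no passage to inverse systems.

\begin{cor}
The strong shape category of compacta is the full subcategory of $\Ho(\Topf)$ spanned by the compacta. A map of compacta is a weak equivalence in $\Topf$ if and only if it is a strong shape equivalence.
\end{cor}

\paragraph{Limits in fine shape.}

\begin{cor}
The category $\fSh$ is the homotopy category of a complete and cocomplete $\infty$-category. In particular, it has all small products. The product of a family $(Y_\alpha)$ is the metric quotient $P$ of $\Q\big(\prod_\alpha\R Y_\alpha\big)$.
\end{cor}

\begin{proof}
The first claim follows from Theorem \ref{thm:top}. By Lemma \ref{lem:Q} and Theorem \ref{thm:R}, we have $[X,P]\cong\prod_\alpha\fSh(X,Y_\alpha)$ for metrizable $X$. By Proposition \ref{prop:fibrant}, $P$ is therefore fibrant, and $[X,P]\cong\fSh(X,P)$.
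\end{proof}

\paragraph{Failure of right properness.}
The Bousfield--Friedlander theorem produces proper model categories. The next result shows that it cannot be used to pass from $\Topm$ to $\Topf$.

\begin{prop}\label{prop:notproper}
The model category $\Topf$ is not right proper.
\end{prop}

\begin{proof}
The covering $\mathbb R\to S^1$ is a fibration in $\Topf$. To see this, factor it in $\Topf$ as a trivial cofibration $j$ followed by a fibration. By Proposition \ref{prop:fibrant}, $j$ is a weak equivalence between fibrant and cofibrant objects, hence a homotopy equivalence. So the covering has the rlp against $j$, and it is a retract of the fibration.

For $k\geq1$, choose an embedding $h_k\colon[0,k]\to(\frac1{k+1},\frac1k)$, and put $\alpha_k(s)=(e^{2\pi is},h_k(s))$. Consider the following compact subsets of $S^1\times I$:
\[
Y=(S^1\times\{0\})\cup\{\alpha_k(0):k\geq1\}\ \subset\ Y'=(S^1\times\{0\})\cup\bigcup_{k\geq1}\alpha_k([0,k]).
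\]
Choose maps $c_k\colon J\to I$ equal to $1$ for $t\leq\frac1{k+1}$ and to $0$ for $t\geq\frac1k$. Define $H\colon Y'\times I\times J\to Y'$ to fix $S^1\times\{0\}$, and put
\[
H(\alpha_k(s),\theta,t)=\alpha_k\big((1-\theta c_k(t))s\big).
\]
Locally in $t$ only finitely many arcs move, so $H$ is continuous. It is approaching, because $Y'$ is compact. It fixes $Y$, it is the identity at $\theta=0$, and at $\theta=1$ each value lies in $Y$ or has height less than $2t$. So $H(-,1,-)$ is an approaching family from $Y'$ to $Y$. By Proposition \ref{prop:families}, applied in an AR containing $Y'$, its class is inverse to the inclusion $Y\subset Y'$.

Pull this fine shape equivalence back along $\mathbb R\to S^1$, obtaining $\widetilde Y\subset\widetilde Y'\subset\mathbb R\times I$. The points $(-k,h_k(0))$ form a clopen subset $S$ of $\widetilde Y$. In $\widetilde Y'$ they are joined by arcs to the points $(0,h_k(k))$, which converge to $(0,0)\in\widetilde Y\setminus S$. So $S$ is not the trace of a clopen subset of $\widetilde Y'$. By (F3), the inclusion $\widetilde Y\subset\widetilde Y'$ is not a fine shape equivalence.
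\end{proof}

\paragraph{Closed embeddings cannot be the cofibrations.}
The FDR-embeddings of \cite{Z1} are the closed embeddings that are fine shape equivalences. They are natural candidates for the trivial cofibrations, but this choice is impossible.

\begin{prop}\label{prop:noclosed}
There is no model structure on $\Met$ whose weak equivalences are the fine shape equivalences and in which every closed embedding of compacta is a cofibration.
\end{prop}

\begin{proof}
Suppose that there is one. Put $C=\{0\}\cup\{1/n:n\geq1\}$ and
\[
Y=\big([0,\infty)\times\{0\}\big)\cup\big(\{1,2,\dots\}\times C\big)\subset\mathbb R^2.
\]
Let $j\colon Y\to Z$ be a fibrant replacement. The inclusion of $K=(C\times\{0\})\cup(\{0\}\times I)$ in $C\times I$ is a homotopy equivalence, hence a trivial cofibration.

For each $k\geq1$, map $K$ to $Y$ by $(c,0)\mapsto(k,c)$ and $(0,s)\mapsto((1-s)k,0)$. The composite with $j$ extends to a map $F_k\colon C\times I\to Z$. Since $F_k(0,1)=j(0,0)$, we can choose $c_k\in C\setminus\{0\}$ with $d(F_k(c_k,1),j(0,0))<1/k$.

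The set $S=\{(k,c_k):k\geq1\}$ is clopen in $Y$. By (F3), $S=j^{-1}(S')$ for some clopen $S'\subset Z$. The path $F_k(c_k,-)$ starts in $S'$, so it ends in $S'$. Letting $k\to\infty$, we get $j(0,0)\in S'$. This contradicts $(0,0)\notin S$.
\end{proof}

\end{document}
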